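\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\hi}{\overline{x}}
\newcommand{\lo}{\underline{x}}

\begin{document}

\title{Identification of misreported beliefs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent An agent with state-dependent utility may misreport her belief in a proper binarized scoring rule. \cite{Tsakas2021} showed that one further choice, between two fifty-fifty lotteries, reveals the direction of the error. We prove his theorem in a few lines, under the same assumptions. The worth of the prize is an affine function of the agent's belief, and both the reporting error and the choice between the lotteries are governed by the sign of its slope. The proof applies the definition of properness once, at a single belief, and takes no limits. The same argument determines exactly when the test remains valid on a finer state space.
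\end{abstract}

\section{Introduction}

Paying people for accurate forecasts does not guarantee that they will say what they believe. If money is worth more to a forecaster in one state than in another, she will tilt her report towards that state. An analyst who knows neither her belief nor her utility cannot tell from the report whether this has happened.

For instance, consider a voter who gives her candidate an even chance of winning, and to whom a prize is worth three units of utility after a victory and one unit after a defeat. Offered chances of winning the prize by a proper scoring rule, she will report $3/4$. So will a voter who really believes $3/4$ and values the prize equally in the two states.

\cite{Tsakas2021} found a way to tell these voters apart. The analyst picks an action known to make a victory more likely, such as a campaign donation, and lets a fair coin decide whether it is taken. The voter chooses whether to receive the prize when the donation is made or when it is not. His theorem says that she strictly prefers the first option exactly when she has overstated her belief, and the second exactly when she has understated it.

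The original proof, which is the only one we know of, studies the shape of the scoring rule around the observed report. It uses properness to obtain monotonicity of the winning probabilities, brackets a difference quotient on either side of the report, and computes both one-sided limits. It then bounds the same quotient using the optimality of the report, and passes to the two limits again. This gives a formula for the reported odds, which is finally matched with a chain of equivalences for the lotteries.

We show that the shape of the scoring rule never needs to be examined. Let $v(\nu)$ be the worth of the prize to the agent when her belief is $\nu$. Let $\mu$ be her actual belief, and $\hat\mu>\mu$ her belief under the analyst's action. Directly from the definitions, the reporting error compares $v(1)$ with $v(\mu)$, and the choice between the lotteries compares $v(\hat\mu)$ with $v(\mu)$. Since $v$ is affine, the two comparisons agree (Theorem~\ref{T:main}).

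The theorem and the mechanism are due to \cite{Tsakas2021}, who draws on the moral hazard approach of \cite{Dreze1987}. Our formula for the report is equivalent to his formula for the reported odds, and our comparison of the lotteries is a condensed form of his. The underlying idea, that betting behavior reveals probabilities reweighted by utilities, is classical; see \cite{KadaneWinkler1988}, \cite{Schervish1990}, \cite{Nau1995} and \cite{JaffrayKarni1999}. \cite{Chambers2019} characterize optimal reports for much more general preferences by duality, and our use of properness can be viewed as the linear case of their approach. We claim none of these ideas, and the proof invokes none of these results. Our contribution is to apply the reweighting before optimizing, which removes the limiting argument, and to read both halves of the theorem off one function.

In later work, \cite{Tsakas2022,Tsakas2023} identifies the belief itself by eliciting conditional beliefs about a proxy variable. Those results use different data from the single binary choice studied here.

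Section~\ref{S:background} sets out the model. Section~\ref{S:main} describes the mechanism and proves the theorem. Section~\ref{S:discussion} treats other elicitation methods and finer state spaces.

\section{Background}\label{S:background}

\subsection{State-dependent expected utility}

The model is that of \cite{Tsakas2021}. There are two states, $\theta_0$ and $\theta_1$, and a belief is the probability $\nu\in[0,1]$ of $\theta_1$. An act $f$ assigns to each state a lottery over a set $X\subseteq\mathbb{R}$ of payments. The agent has a strictly increasing utility function $u_k:X\to\mathbb{R}$ in state $\theta_k$, extended to lotteries by taking expectations. Under belief $\nu$, she evaluates $f$ by
\[
\E_\nu(u(f)):=(1-\nu)\,u_0\bigl(f(\theta_0)\bigr)+\nu\,u_1\bigl(f(\theta_1)\bigr).
\]
A sure payment is treated as a constant act. Her actual belief is $\mu\in(0,1)$. The analyst observes neither $\mu$ nor $u=(u_0,u_1)$.

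\subsection{Binarized scoring rules}

Fix two payments $\hi>\lo$ in $X$, and call $\hi$ the prize. A binarized scoring rule \citep{HossainOkui2013} assigns to each report $r\in[0,1]$ an act $\pi_r$ that, in state $\theta_k$, pays $\hi$ with probability $\pi_r^k$ and $\lo$ otherwise. The rule is \textit{proper} if, for every $q\in[0,1]$,
\begin{equation}\label{EQ:proper}
r=q \ \text{ is the unique maximizer of } \ (1-q)\pi_r^0+q\pi_r^1 .
\end{equation}
Nothing else is assumed about the rule; in particular, it may be discontinuous. The agent's \textit{reported belief} $p$ is a report that maximizes $\E_\mu(u(\pi_r))$.

\section{Identifying the direction of misreporting}\label{S:main}

The analyst has two actions. The default action $a$ leaves the agent's belief at $\mu$. The \textit{influential action} $\hat a$ raises it to some unknown $\hat\mu\in(\mu,1]$. Neither action changes $u$. Apart from the scoring rule, the agent faces a choice between two lotteries over pairs of a payment and an action:
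\begin{itemize}
\item[$A$:] $(\lo,a)$ or $(\hi,\hat a)$, with equal probabilities;
\item[$B$:] $(\hi,a)$ or $(\lo,\hat a)$, with equal probabilities.
\end{itemize}
She ranks them by their expected utilities,
\begin{equation}\label{EQ:lotteries}
\begin{aligned}
U(A)&=\tfrac12\E_\mu(u(\lo))+\tfrac12\E_{\hat\mu}(u(\hi)),\\
U(B)&=\tfrac12\E_\mu(u(\hi))+\tfrac12\E_{\hat\mu}(u(\lo)).
\end{aligned}
\end{equation}

\begin{theorem}[\citealp{Tsakas2021}, Theorem 1]\label{T:main}
Under any proper binarized scoring rule, $p-\mu$ and $U(A)-U(B)$ have the same sign. That is,
\[
p>\mu\iff A\succ B,\qquad p=\mu\iff A\sim B,\qquad p<\mu\iff A\prec B.
\]
\end{theorem}

\begin{proof}[\textsc{Proof}]
Let $v(\nu):=\E_\nu(u(\hi))-\E_\nu(u(\lo))$, a positive affine function of $\nu\in[0,1]$. The report $r$ yields
\begin{equation}\label{EQ:report}
\E_\mu(u(\pi_r))=\E_\mu(u(\lo))+(1-\mu)v(0)\,\pi_r^0+\mu v(1)\,\pi_r^1 .
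\end{equation}
The coefficients of $\pi_r^0$ and $\pi_r^1$ are positive and add up to $v(\mu)$. Dividing by $v(\mu)$, we see that the agent solves problem \eqref{EQ:proper} with $q=\mu v(1)/v(\mu)$, so $p=q$. From this and \eqref{EQ:lotteries},
\begin{equation}\label{EQ:key}
p-\mu=\frac{\mu}{v(\mu)}\bigl(v(1)-v(\mu)\bigr),
\qquad
U(A)-U(B)=\frac12\bigl(v(\hat\mu)-v(\mu)\bigr).
\end{equation}
Since $1>\mu$ and $\hat\mu>\mu$, both have the sign of the slope of $v$.
\end{proof}

\begin{remark}
The proof also shows that an optimal report exists, is unique, lies in $(0,1)$, and is the same for all proper rules with payments $\hi$ and $\lo$. None of this has to be assumed or checked separately.
\end{remark}

\begin{remark}
If the influential action lowers the belief, so that $\hat\mu<\mu$, then \eqref{EQ:key} still holds and the roles of $A$ and $B$ are exchanged.
\end{remark}

The proof has a probabilistic reading. Rescale both utility functions by one positive factor so that $v(0),v(1)\le1$. Now think of the prize as a voucher that is honored with probability $v(k)$ in state $\theta_k$, and let $H$ be the event that it is honored.\footnote{Reading utilities as probabilities of an auxiliary event is a known device; see \cite{Cooper1988} and \cite{CastagnoliLiCalzi1996}.} The report matters only on $H$, so the agent reports the probability of $\theta_1$ given $H$. Indeed, $p=\mu v(1)/v(\mu)$ is Bayes' rule. Thus she overstates her belief when $H$ is evidence for $\theta_1$, and she prefers $A$ when $\theta_1$ is evidence for $H$. The theorem expresses the fact that positive correlation between two events is a symmetric relation.

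\section{Discussion}\label{S:discussion}

\subsection{Other elicitation methods}

\cite{Tsakas2021} notes that his test also applies to other elicitation methods. Two such extensions follow at once from the proof.

First, suppose that $u_0$ and $u_1$ are affine, and take a scoring rule whose expected payment $s_r^k$ in state $\theta_k$ is finite. Suppose it is proper, in the sense that \eqref{EQ:proper} holds with $s_r^k$ in place of $\pi_r^k$. Choose any $\hi>\lo$ in $X$ for the lotteries, and set $\pi_r^k:=(s_r^k-\lo)/(\hi-\lo)$. Then \eqref{EQ:proper} and \eqref{EQ:report} both hold. The proof never requires $\pi_r^k\in[0,1]$, so the theorem carries over.

Second, for arbitrary $u$, the matching probability is the number $m$ at which the agent is indifferent between receiving the prize in state $\theta_1$ and receiving it with objective probability $m$, the alternative payment being $\lo$ in both cases. Indifference means $\mu v(1)=m\,v(\mu)$. Hence $m=p$, and the theorem holds for $m$ as well.

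\subsection{Finer state spaces}

The event of interest often consists of several states, such as victories by different margins. Let $\Omega$ be a finite state space, with a strictly increasing utility function $u_\omega$ for each $\omega\in\Omega$, and let $E$ be a nonempty proper subset. The beliefs $\mu$ and $\hat\mu$ are now probability measures on $\Omega$, and $\mu$ has full support. A proper binarized rule awards the prize with probability $\pi_r^1$ on $E$ and $\pi_r^0$ on $E^c$, and $p$ is the reported probability of $E$. The lotteries are evaluated by \eqref{EQ:lotteries}. Write $\mu_E:=\mu(\,\cdot\mid E)$.

\begin{proposition}\label{P:finer}
Fix $\mu$ and $\hat\mu$. The numbers $p-\mu(E)$ and $U(A)-U(B)$ have the same sign for every $u$ if and only if
\begin{equation}\label{EQ:mixture}
\hat\mu=(1-\lambda)\mu+\lambda\mu_E\quad\text{for some }\lambda\in(0,1].
\end{equation}
\end{proposition}

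\begin{proof}[\textsc{Proof}]
Let $d(\omega):=u_\omega(\hi)-u_\omega(\lo)$ and $v(\nu):=\langle\nu,d\rangle$. The coefficients in \eqref{EQ:report} become $\mu(E^c)v(\mu_{E^c})$ and $\mu(E)v(\mu_E)$. They are again positive with sum $v(\mu)$, so, as before,
\[
p-\mu(E)=\frac{\mu(E)}{v(\mu)}\langle\mu_E-\mu,d\rangle,
\qquad
U(A)-U(B)=\frac12\langle\hat\mu-\mu,d\rangle .
\]
Under \eqref{EQ:mixture} we have $\hat\mu-\mu=\lambda(\mu_E-\mu)$, so the signs agree.

Conversely, suppose that they agree for every $u$. Every strictly positive vector $d$ arises from some $u$, and adding a constant to $d$ changes neither inner product. So the two inner products have the same sign for all $d\in\mathbb{R}^\Omega$. Two linear functionals with the same sign everywhere have the same kernel, and hence are proportional. As $\mu_E\neq\mu$, this gives $\hat\mu-\mu=\lambda(\mu_E-\mu)$ with $\lambda>0$. Finally, $0\le\hat\mu(E^c)=(1-\lambda)\mu(E^c)$ gives $\lambda\le1$.
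\end{proof}

Condition \eqref{EQ:mixture} says that the action raises the probability of $E$ and preserves relative probabilities within $E$ and, unless $\lambda=1$, within $E^c$. This is a belief change of the kind studied by \cite{Jeffrey1965}. With two states it reduces to $\hat\mu>\mu$. With more states it is a real restriction.

\begin{example}
Let the states be a defeat, a narrow victory and a landslide, and let $E$ be the event of a victory. Take $\mu=(\frac12,\frac14,\frac14)$ and $d=(2,1,5)$. Then $v(\mu)=\frac52$ and $p=\frac35>\mu(E)$. Suppose that a donation turns some defeats into narrow victories, so that $\hat\mu=(\frac14,\frac12,\frac14)$. Then $v(\hat\mu)=\frac94<v(\mu)$, and the agent prefers $B$ although she has overstated her belief.
\end{example}

The example is consistent with Theorem~\ref{T:main}. Once the two kinds of victory are merged into one state, the donation changes the agent's utility in that state, a possibility that \citet[Remark 1]{Tsakas2021} explicitly excludes. Proposition~\ref{P:finer} gives the exact condition on beliefs under which the test is valid whatever the agent's utility may be.

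\end{document}
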